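\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cEnd{\mathcal{E}nd}
\newcommand\Db{\mathrm{D^b}}
\newcommand\BG{\mathbf{BG}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\bn}{BN}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[A short proof of the Brill--Noether criterion]{A short proof of the Brill--Noether criterion for the Bayer--Macr\`i--Toda inequality}
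\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh, Koseki, Liu and Rekuski showed that a bound on sections of stable sheaves on one curve in a Calabi--Yau threefold improves the Bogomolov--Gieseker inequality near slope zero, and that this implies a version of the Bayer--Macr\`i--Toda conjecture. We give a short proof of both implications. The first uses elementary modifications of sheaves in place of tilt-stability. It treats smooth and singular curves together, and needs a weaker hypothesis in the singular case.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland stability conditions \cite{Bri} on a smooth projective threefold can be built by tilting the category of coherent sheaves twice, provided that tilt-semistable objects satisfy a bound on $\ch_3$. Such a bound was proposed by Bayer, Macr\`i and Toda \cite{BMT,BMS}, and later corrected by a $1$-cycle $\Gamma$ in \cite{BMSZ}. Building on Li's work on the quintic \cite{Li}, Feyzbakhsh, Koseki, Liu and Rekuski \cite{FKLR} found a criterion for it on Calabi--Yau threefolds which involves a single curve. The purpose of this paper is to prove their criterion more simply. We write $\Gamma$-BMT for the inequality in the form they use; see Definition~\ref{def:bmt}.

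In what follows, $X$ is a smooth complex projective threefold with $K_X$ numerically trivial, and $H$ is an ample divisor. The criterion passes through an improvement of the Bogomolov--Gieseker (BG) inequality which depends on a number $\epsilon>0$.

\begin{quote}
$\BG_3(\epsilon)$: \emph{every slope-stable sheaf $E$ on $X$ with $0<\ch_1(E).H^2\le\epsilon\ch_0(E)H^3$ satisfies $\ch_2(E).H<-\frac12\ch_1(E).H^2$.}
\end{quote}

\begin{Thm}[{cf.\ \cite[Theorems 1.1 and 3.4]{FKLR}}]\label{thm:A}
Suppose $\BG_3(\epsilon)$ holds, and put $t=\td_2(X).H/H^3$. Then $\Gamma$-BMT holds for
\[
\Gamma=\gamma H^2-\td_2(X)\qquad\text{whenever}\qquad \gamma\ge\max\Big\{t,\ \frac{4}{\epsilon H^3}-t\Big\}.
\]
\end{Thm}

Since $t\ge0$ by Miyaoka's inequality, this covers every $\Gamma$ obtained in \cite{FKLR}. The double-tilt construction then gives geometric stability conditions on $X$, as in \cite[Section 8]{BMS} and \cite[Section 7]{Kos}.

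\begin{Def}[{\cite[Definition 1.2]{FKLR}}]
The \emph{Brill--Noether number} of an integral projective curve $C$ is
\[
\bn_C\coloneqq\lim_{u\to0^+}\sup\Big\{\frac{h^0(G)}{\rk G}\ :\ G\text{ a stable sheaf on }C,\ |\chi(G)|<u\rk G\Big\}.
\]
\end{Def}

\begin{Thm}\label{thm:B}
Let $S\in|H|$ have rational singularities, and let $C\in|H|_S|$ be an integral curve with
\[
\bn_C<\chi(\cO_X(H)).
\]
Put $\kappa=\min\{1,\chi(\cO_X(H))-\bn_C\}$. Then $\BG_3(\epsilon)$ holds for $\epsilon=\kappa/(8H^3)$, and $\Gamma$-BMT holds for some $1$-cycle $\Gamma$ with $\Gamma.H\ge0$.
\end{Thm}

This contains both cases of the main theorem \cite[Theorem 3.1]{FKLR}, as well as \cite[Theorem 1.3]{FKLR}. In those statements $H^1(\cO_X)=0$ is assumed, and the stronger bound $\bn_C<\chi(\cO_X(H))-1$ is required unless $S$ and $C$ are smooth. For threefolds satisfying the hypothesis we refer to \cite[Sections 4 and 5]{FKLR}, which we do not revisit.

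\subsection*{Method of the proof}
We keep the route of \cite{FKLR} from the curve through the surface to the threefold:
\[
\bn_C<\chi(\cO_X(H))
\ \xRightarrow{\text{Step III}}\ \BG_2(\eta)
\ \xRightarrow{\text{Step II}}\ \BG_3(\eta/2)
\ \xRightarrow{\text{Step I}}\ \Gamma\text{-BMT}.
\]
Here $\BG_2$ is the analogue of $\BG_3$ on $S$. What changes is the proof of each arrow.

In Step I we use semistability at the boundary point $(0,0)$ of the space of tilt parameters, rather than stability near it. One can then apply $\BG_3(\epsilon)$ directly to the cohomology sheaves of an object. This removes the wall-crossing induction of \cite[Lemma 3.3]{FKLR}. It also removes the separate treatment of slope zero, by an auxiliary filtration and derived duals, in \cite[Theorem 3.4]{FKLR}.

In Step II we choose a counterexample that maximises a linear function of $\ch/\ch_0$. Comparing it with its elementary modifications along $S$ bounds the slopes of its restriction. This replaces the wall-crossing in \cite[Lemma 3.8]{FKLR} and the restriction theorem of \cite{Fey}.

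In Step III no extremal sheaf is needed. We modify the endomorphism sheaf of an arbitrary stable sheaf $G$ along $C$. On a smooth surface the outcome reads
\[
\frac{(\ch_1(G).H)^2}{H^3}-2\ch_0(G)\ch_2(G)\ \ge\ \frac{\chi(\cO_S)-\bn_C}{2}\,\ch_0(G)^2-1,
\]
whatever the slope of $G$. The same argument works when $S$ and $C$ are singular, so it replaces both \cite[Propositions 3.10 and 3.11]{FKLR}.

Steps II and III thus concern coherent sheaves only. We need neither Chern characters on lci schemes nor tilt-stability on singular surfaces \cite{LM}. Wall-crossing occurs once, in the known reduction of $\Gamma$-BMT to the point $(0,0)$. That reduction is quoted in \cite{FKLR}; we include a proof.

\subsection*{Related works}
Li, Liu, Perry and Zhao \cite{LLPZ} have since proved a stronger form of $\Gamma$-BMT on every smooth projective variety of dimension at least three. As a statement about $\ch_3$, their theorem is far more general than Theorem~\ref{thm:B}. Its proof combines the recent existence theorems for stability conditions with reduction to positive characteristic and estimates for Frobenius pullbacks of tilt-semistable objects. It also applies to abelian threefolds, where $\BG_3(\epsilon)$ fails \cite[Example 3.7]{FKLR}. Inequalities at large volume on all threefolds appear in \cite{CF,Rek,OAI2}. None of these results is used here.

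Several of our ideas are borrowed. The use of $\chi(G,G)$ on a smooth surface and the last computation of Step I are from \cite{FKLR}. Lemma~\ref{lem:reduction} is a variant of \cite[Theorem 3.2]{Li} and \cite[Theorem 2.3]{Kos}, and its proof follows their induction on the discriminant, which comes from \cite[Section 5]{BMS}. Counting sections by a universal extension is the method of \cite{Bay,Li}. Testing tilt-semistability on the extreme factors of the cohomology sheaves is standard, see \cite[Section 2]{LLPZ}, and is combined with a stronger BG inequality in \cite[Section 3]{OAI1}.

Applying the BG inequality to an elementary modification is the idea behind the restriction theorems of Bogomolov \cite[Section 7.3]{HL} and Langer \cite[Section 5]{Lan}. An argument close to Step II, with a counterexample of least rank and least discriminant, is used for one particular Calabi--Yau threefold in \cite[Appendix B]{MSW}.

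\subsection*{Organization}
Section~\ref{sec:pre} states the standard results we use and proves the reduction to $(0,0)$. Section~\ref{sec:proof} carries out the three steps.

\section{Preliminaries}\label{sec:pre}

\subsection{Chern characters}
Put $m=H^3$. On $\Db(X)$ we use the additive invariants
\[
r=\ch_0,\qquad d=\frac{\ch_1.H^2}{m},\qquad s=\frac{\ch_2.H}{m},\qquad \phi=s+\frac d2 .
\]
The numbers $r$, $md$ and $2ms$ are integers. Riemann--Roch reads
\begin{equation}\label{eq:rr}
\chi(E)=\ch_3(E)+\td_2(X).\ch_1(E).
\end{equation}

Whenever it appears, $\iota\colon S\hookrightarrow X$ is a member of $|H|$ with rational singularities. It is an integral normal Gorenstein surface with $\omega_S=\omega_X(H)|_S$, and \eqref{eq:rr} gives
\[
\chi_0\coloneqq\chi(\cO_S)=\chi(\cO_X(H)).
\]
A coherent sheaf $G$ on $S$ has a rank $r(G)$ and a Weil divisor class $c_1(G)$. We set
\[
d(G)=\frac{c_1(G).H}{m},\qquad \phi(G)=\frac{\chi(G(H))-r(G)\chi_0}{m}.
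\]
For $E$ torsion-free on $X$ and any $G$ on $S$, we have
\begin{equation}\label{eq:transfer}
(r,d,\phi)(E|_S)=(r,d,\phi)(E),\qquad (r,d,\phi)(\iota_*G)=(0,r(G),d(G)).
\end{equation}
The formula for $\phi(E|_S)$ follows by computing $\chi(E(H))-\chi(E)$ with \eqref{eq:rr}. The second identity is Grothendieck--Riemann--Roch away from the finitely many singular points of $S$, whose removal does not affect $\ch_{\le2}$ on $X$.

\subsection{Slope-stability}
On both $X$ and $S$, put
\[
\mu=d/r,\qquad \Delta=d(d+r)-2r\phi .
\]
On $X$ this gives $\Delta=d^2-2rs$. Stable and semistable sheaves are torsion-free, and stability refers to $\mu$. Thus $\BG_3(\epsilon)$ says that $\phi<0$ for stable sheaves on $X$ with $0<\mu\le\epsilon$. We write $\BG_2(\epsilon)$ for the same statement on $S$. Passing to the reflexive hull preserves stability, $r$ and $d$, and does not decrease $\phi$.

A torsion-free sheaf has a filtration whose quotients are stable of non-increasing slopes. We call these quotients its \emph{factors}. If $F$ is semistable, then
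\begin{equation}\label{eq:sandwich}
F(-H)\subset F'\subset F\quad\Longrightarrow\quad\text{the factors of $F'$ have slopes in }[\mu(F)-1,\mu(F)].
\end{equation}
Indeed, the first factor is a subsheaf of $F$, and the last receives a non-zero map from $F(-H)$.

We use two classical theorems over $\mathbb C$. First, on a polarised normal projective variety the tensor product of two semistable sheaves is semistable modulo torsion \cite[Theorem 3.1.4]{HL}. Second, let $L$ be an ample divisor on a smooth projective $n$-fold, or a nef and big divisor if $n=2$. Then $(\ch_1^2-2\ch_0\ch_2).L^{n-2}\ge0$ for every $L$-semistable sheaf \cite[Section 7.3]{HL}. By the Hodge index theorem, stable sheaves on $X$ therefore satisfy
\begin{equation}\label{eq:bg}
\Delta\ge0,\qquad\text{that is,}\qquad \phi/r\le\tfrac12\mu(\mu+1).
\end{equation}
This also holds on $S$, by the next lemma. The BG inequality on such surfaces is known (see the references in \cite[Section 2.2]{FKLR}), and for smooth $S$ the lemma is immediate from Riemann--Roch and the results just quoted.

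\begin{Lem}\label{lem:surface}
A stable reflexive sheaf $G$ of rank $r$ on $S$ satisfies
\[
\Delta(G)\ge0\qquad\text{and}\qquad\chi(\cEnd\, G)\ge r^2\chi_0-m\Delta(G).
\]
\end{Lem}

\begin{proof}
Let $\pi\colon T\to S$ be the minimal resolution and $L=\pi^*H$. The singularities of $S$ are Du Val, so $K_T\equiv L$ and $\chi(\cO_T)=\chi_0$. Let $V$ be the vector bundle $(\pi^*G)^{\vee\vee}$. Since $G$ is reflexive, $\pi_*V=G$. Pushforward preserves the rank and degree of subsheaves, so $V$ is $L$-stable.

Locally over $S$, there is a map $\cO_T^{\oplus k}\to V$ with cokernel of finite length. The functor $R^1\pi_*$ is right exact and kills $\cO_T$, so $R^1\pi_*V=0$. Hence $\chi(G(H))=\chi(V(L))$, and Riemann--Roch gives $m\phi(G)=\ch_2(V)+\frac12c_1(V).L$. As $c_1(V).L=md(G)$, the BG inequality and the Hodge index theorem yield
\[
0\le c_1(V)^2-2r\ch_2(V)\le m\Delta(G).
\]
The middle term equals $r^2\chi_0-\chi(\cEnd\,V)$. Finally, $\pi_*\cEnd\,V$ has finite colength in $\cEnd\,G$, and $R^1\pi_*\cEnd\,V$ has finite length. So $\chi(\cEnd\,G)\ge\chi(\pi_*\cEnd\,V)\ge\chi(\cEnd\,V)$.
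\end{proof}

\subsection{Tilt-stability}
For $b\in\R$, the heart $\Coh^b(X)\subset\Db(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\cH^{-1}(E)$ is torsion-free with factors of slope $\le b$, and $\cH^0(E)$ modulo torsion has factors of slope $>b$. On this heart $d-br\ge0$. Put
\[
\nu_{b,w}=\frac{s-wr}{d-br},\qquad U=\{(b,w)\in\R^2: w>b^2/2\},
\]
with $\nu_{b,w}=+\infty$ when $d-br=0$. An object $E\in\Coh^b(X)$ is \emph{$\nu_{b,w}$-semistable} if $\nu_{b,w}(F)\le\nu_{b,w}(E)$ for every non-zero subobject $F$. For $(b,w)\in U$ this is equivalent to the usual definition, which compares $F$ with $E/F$. We use it for $(b,w)=(0,0)$ as well.

Let $(b,w)\in U$, and let $E\in\Coh^b(X)$ be $\nu_{b,w}$-semistable of slope $\beta$. We need three standard facts; see \cite[Theorem 3.5, Corollary 3.10, Lemma 4.3 and Appendix B]{BMS}.
\begin{enumerate}
\item[(T1)] $\Delta(E)\ge0$.
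\item[(T2)] Suppose $\beta<\infty$, and let $(b',w')\in U$ lie on the line of slope $\beta$ through $(b,w)$. Then $E$ lies in $\Coh^{b'}(X)$ and is $\nu_{b',w'}$-semistable of slope $\beta$.
\item[(T3)] Suppose $\beta<\infty$ and $E$ is not $\nu_{b,w''}$-semistable for some $w''\in(b^2/2,w)$. Then, for some $w'\in(w'',w]$, there is an exact sequence $0\to E_1\to E\to E_2\to0$ of $\nu_{b,w'}$-semistable objects of equal slope with $\Delta(E_1),\Delta(E_2)<\Delta(E)$.
\end{enumerate}

\subsection{The Bayer--Macr\`i--Toda inequality}
Let $\Gamma$ be a real $1$-cycle with $\theta\coloneqq\Gamma.H/m\ge0$. Write $d^b$ and $s^b$ for $d$ and $s$ computed from $\ch^{bH}=\exp(-bH)\ch$. Put $e^b=(\ch_3^{bH}-\Gamma.\ch_1^{bH})/m$ and $e=e^0$. The quadratic form of \cite{FKLR}, divided by $m^2$, is
\[
Q_{b,w}=(2w-b^2)(\Delta+3\theta r^2)+2s^b(2s^b-3\theta r)-6d^be^b .
\]

\begin{Def}\label{def:bmt}
We say that \emph{$\Gamma$-BMT holds} if $Q_{b,w}(E)\ge0$ whenever $E$ is $\nu_{b,w}$-semistable and
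\begin{equation}\label{eq:region}
w>\tfrac12b^2+\tfrac12(b-\lfloor b\rfloor)(1-b+\lfloor b\rfloor).
\end{equation}
\end{Def}

Expanding the twists gives
\begin{equation}\label{eq:Q}
\tfrac12Q_{b,w}=w(\Delta+3\theta r^2)+b(3re-ds)+2s^2-3de-3\theta rs.
\end{equation}
If $\nu_{b,w}(E)=\beta<\infty$ and $c=w-\beta b$, then $s=\beta d+cr$, and \eqref{eq:Q} factors as
\begin{equation}\label{eq:factor}
\tfrac12Q_{b,w}(E)=(d-br)\,(cd+2\beta s-3\theta\beta r-3e).
\end{equation}
The first factor is positive. The second depends on $(b,w)$ only through the line $w=\beta b+c$, and for a fixed line it is additive in $E$.

Call $E\in\Coh^0(X)$ \emph{balanced} if it is $\nu_{0,0}$-semistable and $|\nu_{0,0}(E)|\le\frac12$. Every non-zero subobject of a balanced object has $d>0$ and $s\le d/2$. By additivity, every quotient has $s\ge\nu_{0,0}(E)\,d\ge-d/2$.

\begin{Lem}\label{lem:reduction}
If $Q_{0,0}(E)\ge0$ for every balanced object $E$, then $\Gamma$-BMT holds.
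\end{Lem}

\begin{proof}
Say that $E$ is \emph{bad at} $(b,w)\in U$ if it is $\nu_{b,w}$-semistable and $Q_{b,w}(E)<0$. A bad object has finite slope, because $d^b=0$ implies $\Delta=-2rs^b$ and hence
\[
Q_{b,w}=(2w-b^2)(\Delta+3\theta r^2)+4(s^b)^2+3\theta\Delta\ge0 .
\]
By (T2) and \eqref{eq:factor}, it stays bad at all points of $U$ on the line in (T2). Moreover, if $E$ is bad at $(n,w)$ with $n\in\Z$, then $E(-nH)$ is bad at $(0,w-n^2/2)$ and has the same $\Delta$.

Suppose some object is bad at a point satisfying \eqref{eq:region}. This condition says that the point is strictly above the segment joining $(n,n^2/2)$ and $(n+1,(n+1)^2/2)$, where $n=\lfloor b\rfloor$. The line in (T2) then passes strictly above one of these two points. Hence there is an object $E$ which is bad at some $(0,w_0)$. Among all such pairs $(E,w_0)$, choose one with $m^2\Delta(E)\in\Z_{\ge0}$ minimal.

By \eqref{eq:Q}, $Q_{0,w}(E)<0$ for $0\le w\le w_0$. Also, $E$ is $\nu_{0,w}$-semistable for $0<w\le w_0$: otherwise \eqref{eq:factor} would make one of the objects $E_i$ in (T3) bad, against minimality. Letting $w\to0$ in the defining inequalities shows that $E$ is $\nu_{0,0}$-semistable. It remains to arrange $|s|\le d/2$, for then $E$ is balanced with $Q_{0,0}(E)<0$.

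Suppose $s>d/2$. For small $w>0$, the line of slope $\nu_{0,w}(E)$ through $(0,w)$ passes above $(1,\frac12)$. So $E(-H)$ is another minimal choice. Its invariants $d'=d-r\ge1/m$ and $s'=s-d+r/2$ satisfy
\[
s'+d'/2=s-d/2>0,\qquad s'-d'/2=(s-d/2)-d'.
\]
Thus each twist keeps $s>-d/2$ and lowers $s-d/2$ by at least $1/m$. After finitely many twists, $|s|\le d/2$. If $s<-d/2$, argue in the same way with $(-1,\frac12)$ and $E(H)$.
\end{proof}

\section{On the Brill--Noether criterion}\label{sec:proof}

We first assemble the three steps, and then prove them in turn.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\eta=\kappa/(4m)$. Proposition~\ref{prop:curve} in Step III gives $\BG_2(\eta)$. Proposition~\ref{prop:restriction} in Step II then gives $\BG_3(\eta/2)$. Finally Theorem~\ref{thm:A}, proved in Step I, gives $\Gamma$-BMT.
\end{proof}

\subsection{Step I: bounding $\ch_3$}
We start by noting that $L[1]$ is a simple object of $\Coh^0(X)$ for every line bundle $L$ of slope zero. Indeed, let $0\to A\to L[1]\to B\to0$ be exact in $\Coh^0(X)$. Then $\cH^0(B)=0$, and
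\[
0\to\cH^{-1}(A)\to L\xrightarrow{\,f\,}\cH^{-1}(B)\to\cH^0(A)\to0
\]
is exact. The sheaf $\cH^{-1}(B)$ is torsion-free, and $\cH^0(A)$ is supported in codimension at least two because $d(A)=0$. If $f=0$, it follows that $B=0$. Otherwise $f$ is an isomorphism, since $L$ is reflexive, and $A=0$.

\begin{Lem}\label{lem:chi}
If $\BG_3(\epsilon)$ holds, every balanced object $E$ satisfies
\[
|r(E)|\le d(E)/\epsilon\qquad\text{and}\qquad\chi(E)\le2d(E)/\epsilon .
\]
\end{Lem}

\begin{proof}
If $\cH^0(E)$ has positive rank, let $B$ be the last factor of its torsion-free quotient. It is a quotient of $E$ in $\Coh^0(X)$, so $\phi(B)\ge0$. Since $\mu(B)>0$, the hypothesis gives $\mu(B)>\epsilon$.

If $\cH^{-1}(E)\ne0$, let $A$ be its first factor. Then $A[1]$ is a subobject of $E$, so $d(A)<0$ and $s(A)\ge d(A)/2$. The stable sheaf $A^\vee$ has $d(A^\vee)=-d(A)$ and $s(A^\vee)=s(A^{\vee\vee})\ge s(A)$. Hence $\phi(A^\vee)\ge0$, and the hypothesis gives $\mu(A)<-\epsilon$. The two slope bounds imply
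\[
d(E)=d(\cH^0(E))-d(\cH^{-1}(E))\ge\epsilon\, r(\cH^0(E))+\epsilon\, r(\cH^{-1}(E))\ge\epsilon|r(E)|.
\]

Now put $N=\dim\Hom(\cO_X,E)$ and $M=\dim\Hom(E,\omega_X[1])$. The objects $E$, $\cO_X[1]$ and $\omega_X[1]$ lie in one heart. By Serre duality, $H^i(X,E)$ therefore vanishes unless $-1\le i\le2$, and $\chi(E)\le N+M$. In $\Coh^0(X)$, form the universal extension and the kernel of the coevaluation map:
\[
0\to E\to E'\to\cO_X[1]^{\oplus N}\to0,\qquad
0\to E''\to E\to\omega_X[1]^{\oplus M}\to0 .
\]
The coevaluation map is onto, because $\omega_X[1]$ is simple and the components of the map are linearly independent.

Both $E'$ and $E''$ have the same $d$ and $s$ as $E$. In particular the subobject $E''$ is balanced. To see that $E'$ is balanced, note that $\Hom(\cO_X[1],E)=0$, since $E$ has no non-zero subobject with $d=0$. Hence $\Hom(\cO_X[1],E')=0$ by universality. If $0\ne F\subset E'$, then $F/(F\cap E)$ is a direct sum of copies of the simple object $\cO_X[1]$. So $F\cap E$ is non-zero and has the same $d$ and $s$ as $F$, which gives $\nu_{0,0}(F)\le\nu_{0,0}(E')$.

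Applying the rank bound to $E'$ and $E''$, we get $N+M=r(E'')-r(E')\le2d(E)/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $\theta=\gamma-t\ge0$. Let $E$ be balanced. By \eqref{eq:rr} and Lemma~\ref{lem:chi},
\[
e=\frac{\chi(E)}m-\gamma d\le\Big(\frac2{m\epsilon}-\gamma\Big)d .
\]
We also have $2rs\le d^2$. This is clear if $rs\le0$. Otherwise, use the factors $B$ and $A$ from the previous proof together with \eqref{eq:bg}. If $r,s>0$, then $s/d\le\nu_{0,0}(B)\le\mu(B)/2\le d/(2r)$. If $r,s<0$, then $s/d\ge\nu_{0,0}(A[1])\ge\mu(A)/2\ge d/(2r)$. Therefore
\[
\tfrac12Q_{0,0}(E)=2s^2-3de-3\theta rs\ge\frac32d^2\Big(\gamma+t-\frac4{m\epsilon}\Big)\ge0,
\]
and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{Step II: modifying along the surface}

\begin{Prop}\label{prop:restriction}
For any $\eta>0$, $\BG_2(\eta)$ on $S$ implies $\BG_3(\eta/2)$ on $X$.
\end{Prop}

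\begin{proof}
Suppose $E_0$ is a stable sheaf on $X$ with $0<\mu(E_0)\le\eta/2$ and $\phi(E_0)\ge0$. Put
\[
\psi=\phi-(1+\eta)d,\qquad\bar\phi=\phi/r,\qquad\bar\psi=\psi/r=\bar\phi-(1+\eta)\mu .
\]
Let $\Sigma$ be the class of stable sheaves on $X$ with $r\le r(E_0)$, $0<\mu\le\eta$ and $\phi\ge0$. By \eqref{eq:bg}, the triple $(r,d,\phi)$ takes finitely many values on $\Sigma$. Choose $E\in\Sigma$ with $\bar\psi$ maximal. We may take $E$ reflexive, so that $E|_S$ is torsion-free. Note that $\bar\psi(E)\ge\bar\psi(E_0)\ge-\frac12\eta(1+\eta)$.

We claim that every stable sheaf $F$ of rank at most $r(E)$ and slope $x$ satisfies
\begin{equation}\label{eq:extremal}
\bar\phi(F)\le\bar\phi(E)\ \text{ if }-1\le x\le\mu(E),\qquad
\bar\psi(F)\le\bar\psi(E)\ \text{ if }\mu(E)\le x\le1+\eta .
\end{equation}
If $\phi(F)\le0$, both assertions follow from $\phi(E)\ge0$. If $\phi(F)>0$ and $-1\le x\le\eta$, then $x>0$ by \eqref{eq:bg}. So $F\in\Sigma$ and $\bar\psi(F)\le\bar\psi(E)$, which again gives both. If $\eta<x\le1+\eta$, then \eqref{eq:bg} gives
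\[
\bar\psi(F)\le\tfrac12(x-\eta)(x-1-\eta)-\tfrac12\eta(1+\eta)\le\bar\psi(E).
\]
This proves the claim.

Let $0\to A\to E|_S\to B\to0$ be any exact sequence on $S$. The elementary modification $E'=\ker(E\to\iota_*B)$ fits into exact sequences
\[
0\to E'\to E\to\iota_*B\to0,\qquad 0\to E\to E'(H)\to\iota_*A(H)\to0 .
\]
By \eqref{eq:sandwich}, the first half of \eqref{eq:extremal} applies to the factors of $E'$, and the second half to those of $E'(H)$. Summing over the factors and using \eqref{eq:transfer}, we obtain
\[
d(B)=\phi(E)-\phi(E')\ge0,\qquad d(A)-\eta\, r(A)=\psi(E'(H))-\psi(E)\le0 .
\]
Hence all factors of $E|_S$ have slope in $[0,\eta]$. Those of slope zero have $\phi\le0$ by \eqref{eq:bg}. The others have $\phi<0$ by $\BG_2(\eta)$, and there is at least one of them because $d(E)>0$. So $\phi(E)=\phi(E|_S)<0$, contradicting $E\in\Sigma$.
\end{proof}

\subsection{Step III: modifying along the curve}
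By definition, $h^0\le\bn_C\cdot\rk$ for stable sheaves on $C$ with $\chi=0$. This is the only property of $\bn_C$ that we use. It extends to all slopes as follows.

\begin{Lem}\label{lem:curve}
Every torsion-free sheaf $G$ on an integral projective curve $C$ satisfies
\[
h^0(G)\le\bn_C\cdot\rk G+\max_{0\subseteq B\subseteq G}\chi(B).
\]
\end{Lem}

\begin{proof}
On $C$, stability is measured by $\chi/\rk$. The factors of $G$ with $\chi>0$ make up a subsheaf, and $h^0$ is subadditive. So it suffices to prove
\[
h^0(G)\le\bn_C\cdot\rk G+\max\{\chi(G),0\}
\]
for stable $G$. We use induction on $|\chi(G)|$, the case $\chi(G)=0$ being known.

If $\chi(G)>0$, choose $G'\subset G$ of colength one. Quotients of $G$ of positive rank have $\chi\ge1$, so those of $G'$ have $\chi\ge0$. The Euler characteristics of the factors of $G'$ are thus non-negative, with sum $\chi(G)-1$. By induction, $h^0(G)\le h^0(G')+1\le\bn_C\cdot\rk G+\chi(G)$.

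If $\chi(G)<0$, take a smooth point $p$ and a sheaf $G\subset G'\subset G(p)$ with $G'/G$ of length one. Non-zero subsheaves of $G$ have $\chi\le-1$, so those of $G'$ have $\chi\le0$. The Euler characteristics of the factors of $G'$ are thus non-positive, with sum $\chi(G)+1$. By induction, $h^0(G)\le h^0(G')\le\bn_C\cdot\rk G$.
\end{proof}

\begin{Prop}\label{prop:curve}
Let $C\in|H|_S|$ be integral. Every stable reflexive sheaf $G$ of rank $r$ on $S$ satisfies
\begin{equation}\label{eq:gap}
(\chi_0-\bn_C)\,r^2\le2m\Delta(G)+2 .
\end{equation}
If $\kappa=\min\{1,\chi_0-\bn_C\}$ is positive, then $\BG_2(\kappa/(4m))$ holds.
\end{Prop}

\begin{proof}
The sheaf $F=\cEnd\,G$ is reflexive and self-dual, and it is semistable of slope zero by the tensor product theorem. Its restriction to $C$ is torsion-free of rank $r^2$. Consider
\[
0\to F\to F(H)\to F(H)|_C\to0 .
\]
Given a subsheaf $B\subset F(H)|_C$, write its preimage as $F'(H)$, so that $F(-H)\subset F'\subset F$. By \eqref{eq:sandwich} and \eqref{eq:bg} we have $\phi(F')\le0$, that is, $\chi(F'(H))\le r^2\chi_0$. Lemma~\ref{lem:surface} then gives $\chi(B)=\chi(F'(H))-\chi(F)\le m\Delta(G)$. Hence, by Lemma~\ref{lem:curve},
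\[
h^0(F(H)|_C)\le r^2\bn_C+m\Delta(G).
\]

A non-zero map between stable reflexive sheaves of equal slope is an isomorphism. So $h^0(F)=1$ and $h^0(F\otimes\omega_X)\le1$. Serre duality gives $h^2(F\otimes\omega_X)=h^0(F(H))$. Since $\omega_X$ is numerically trivial, Lemma~\ref{lem:surface} yields
\[
r^2\chi_0-m\Delta(G)\le\chi(F)=\chi(F\otimes\omega_X)\le1+h^0(F(H))\le2+r^2\bn_C+m\Delta(G).
\]
This is \eqref{eq:gap}.

Now suppose $G$ is stable with $\phi(G)\ge0$ and $u\coloneqq m\mu(G)\in(0,\kappa/4]$. We may take $G$ reflexive. Since $ru=c_1(G).H$ is a positive integer, $1/r\le u$. Since $\phi(G)\ge0$, we have $m\Delta(G)\le r^2u(1+\mu(G))\le r^2u(1+u)$. Dividing \eqref{eq:gap} by $r^2$ and using $u\le\frac14$, we find
\[
\kappa\le2u(1+u)+2u^2\le3u<\kappa,
\]
a contradiction.
\end{proof}

\begin{Rem}
For $G=\cO_S$, inequality \eqref{eq:gap} recovers the bound $\bn_C\ge\chi(\cO_X(H))-2$ of \cite[Remark 3.2]{FKLR}. Equality holds in this bound for plane sections of a quintic threefold \cite[Section 5]{FKLR}, so the additive constant in \eqref{eq:gap} cannot be lowered.
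\end{Rem}

\begin{thebibliography}{BMSZ17}

\bibitem[Bay18]{Bay} A.~Bayer, \emph{Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. \textbf{97.1} (2018), 3--27.

\bibitem[BMS16]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem[BMT14]{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014), 117--163.

\bibitem[BMSZ17]{BMSZ} M.~Bernardara, E.~Macr\`i, B.~Schmidt and X.~Zhao, \emph{Bridgeland stability conditions on Fano threefolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[Bri07]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

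\bibitem[CF26]{CF} Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds}, arXiv:2607.04788.

\bibitem[Fey22]{Fey} S.~Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, Math. Z. \textbf{301} (2022), 4175--4199.

\bibitem[FKLR25]{FKLR} S.~Feyzbakhsh, N.~Koseki, Z.~Liu and N.~Rekuski, \emph{Stability conditions on Calabi--Yau threefolds via Brill--Noether theory of curves}, arXiv:2509.24990.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kos22]{Kos} N.~Koseki, \emph{Stability conditions on Calabi--Yau double/triple solids}, Forum Math. Sigma \textbf{10} (2022), e63.

\bibitem[Lan04]{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Li19]{Li} C.~Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. \textbf{218} (2019), 301--340.

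\bibitem[LLPZ26]{LLPZ} C.~Li, Z.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[LM26]{LM} Z.~Liu and T.~Mao, \emph{Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities}, arXiv:2605.13808.

\bibitem[MSW26]{MSW} \emph{Higher rank polar MSW indices on compact Calabi--Yau threefolds through worldsheet construction}, preprint, arXiv:2612.41451.

\bibitem[OAI26a]{OAI1} OpenAI, \emph{A Gepner stability condition on every smooth quintic threefold}, preprint (2026), github.com/openai/math.

\bibitem[OAI26b]{OAI2} OpenAI, \emph{Prescribed large-volume charges on threefolds with trivial canonical bundle}, preprint (2026), github.com/openai/math.

\bibitem[Rek26]{Rek} N.~Rekuski, \emph{An asymptotic $\Gamma$-BMT inequality}, arXiv:2610.31399.

\end{thebibliography}

\end{document}
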